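\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ct}{\mathcal{C}_{\mathbf{t}}}
\newcommand{\JT}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Eu}{Eu}

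\begin{document}

\title[Hadamard products via equivariant multiplicities]{Hadamard products of totally positive matrices via equivariant multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokal conjectured that all minors of the entrywise product of the Toeplitz matrices $(e_{j-i}(\bx))$ and $(e_{j-i}(\by))$ have nonnegative coefficients. Using the equivariant multiplicities of Schubert varieties, we define a cone of functions on the symmetric group which is stable under multiplication and on which every Kazhdan--Lusztig immanant is nonnegative. We show that this cone contains the functions attached to Bessel matrices, to rook matrices, and to symmetric powers of totally positive $2\times 2$ matrices. Arbitrary Hadamard products of such matrices are therefore totally positive. We deduce the positivity predicted by Sokal, for minors of every order $r$ and every shape, at all monomials having in each alphabet at most one exponent different from $0,1,r-1,r$. This holds for any number of factors and for all Kazhdan--Lusztig immanants, and the shapes of the factors only need to share their inner or their outer partition. We do not prove the conjecture at the remaining monomials, but we show that it would follow from a linear statement in a single alphabet.
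\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A real matrix is called totally positive if all of its minors are nonnegative. Such matrices are stable under the usual product. Unlike positive semidefinite matrices, they are not stable under the Hadamard (entrywise) product $A*B$, and this already fails in size $3$. Stability is known for certain special classes: the tridiagonal matrices studied by Markham \cite{Markham}, the Toeplitz matrices of polynomial sequences studied by Wagner \cite{Wagner}, and the Hurwitz matrices studied by Garloff--Wagner \cite{GW}. We refer to \cite[Chapter 8]{FJ} for a survey. The oldest result of this kind is due to Mal\'o \cite{Malo}. Combined with \cite{ASW}, it says that the Hadamard product of two totally positive Toeplitz matrices with finitely many nonzero diagonals is totally positive.

Up to a shift and a scalar, the matrices in Mal\'o's theorem are the nonnegative specializations of $M(\bx)=(e_{j-i}(\bx))_{i,j\geq 0}$, where $e_n(\bx)$ is the $n$th elementary symmetric function in $\bx=(x_1,x_2,\ldots)$. Sokal conjectured that the theorem holds coefficientwise, that is, every minor of $M(\bx)*M(\by)$ is a nonnegative combination of monomials (see \cite[Conjecture 1.1]{AKOS}). These minors are the determinants of $\JT_{\lambda/\mu}(\bx)*\JT_{\lambda/\mu}(\by)$, where
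$$ \JT_{\lambda/\mu}(\bx):=\big(e_{\lambda_i-\mu_j-i+j}(\bx)\big)_{1\leq i,j\leq r} $$
is the dual Jacobi--Trudi matrix of two partitions $\lambda,\mu$ with at most $r$ parts.

The closest earlier work is that of Angarone--Kim--Oh--Soskin \cite{AKOS}. They extended the problem to any number of factors, to factors of different shapes, and to Temperley--Lieb immanants (\cite[Conjecture 1.2]{AKOS}). They solved it when none of the shapes contains a $3\times 2$ block, and in that case they even obtained Schur positivity (\cite[Theorem 1.3]{AKOS}). They also pointed out two obstacles to going further. Schur positivity fails for the shape $(2,2,2)$, and their sign-reversing involution does not extend to general shapes.

The purpose of the present paper is to give a method which puts no such restriction on the shapes. Every variable has degree at most $r$ in an immanant of order $r$. We say that an exponent $d$ is \emph{intermediate} if $2\leq d\leq r-2$. For $r\geq2$ and a partition $\nu$ with at most $r$ parts, we set
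$$ \delta(\nu):=1+\min_{1\leq i<r}(\nu_i-\nu_{i+1})\ \geq 1 . $$

\begin{theorem}[cf. Theorem~\ref{mainthm1}]\label{intro1}
Let $r\geq 2$ and $k\geq 1$. Let $\mu,\lambda^{(1)},\ldots,\lambda^{(k)}$ be partitions with at most $r$ parts. For each $p$, let $\mathfrak{m}_p$ be a monomial in an alphabet $\bx^{(p)}$ with at most $\delta(\lambda^{(p)})$ intermediate exponents. Then $\mathfrak{m}_1\cdots\mathfrak{m}_k$ has a nonnegative coefficient in every Kazhdan--Lusztig immanant of
$$ \JT_{\lambda^{(1)}/\mu}(\bx^{(1)})*\cdots*\JT_{\lambda^{(k)}/\mu}(\bx^{(k)}) . $$
The same holds with the roles of the inner and outer partitions exchanged.
\end{theorem}

The determinant and the Temperley--Lieb immanants are Kazhdan--Lusztig immanants. One intermediate exponent per alphabet is always allowed, and for $r\leq 3$ the condition on the monomials is empty. For $r\geq 4$ the condition is a real restriction, so \emph{Theorem~\ref{intro1} falls short of Sokal's conjecture}.

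The proof goes through a coefficientwise Mal\'o theorem, with no restriction on monomials, for the following three kernels. Here $a,b$ are indeterminates and $[z^t]$ denotes the coefficient of $z^t$.
\begin{align*}
 B(m,t)&:=[z^t]\ z^m e^{az+b/z} && (m,t\in\ZZ),\\
 R(m,t)&:=[z^t]\ (b+z)^m e^{az} && (m,t\geq 0),\\
 S_n(m,t)&:=[z^t]\ (1+az)^{n-m}\big(b+(1+ab)z\big)^m && (0\leq m,t\leq n).
\end{align*}
The entries of $B$ are modified Bessel functions, and those of $R$ are rook polynomials of rectangles up to normalization. The matrix $S_n$ is the $n$th symmetric power of a $2\times 2$ matrix.

\begin{theorem}[cf. Theorem~\ref{mainthm2}]\label{intro2}
Let $K^{(1)},\ldots,K^{(k)}$ be kernels of the form $B$, $R$ or $S_n$, each with its own pair of indeterminates. Let $t_1<\cdots<t_r$, and for each $p$ let $m^{(p)}_1<\cdots<m^{(p)}_r$, all in the relevant ranges. Then every Kazhdan--Lusztig immanant of the matrix
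$$ \Big(\prod_{p=1}^k K^{(p)}\big(m^{(p)}_i,t_j\big)\Big)_{1\leq i,j\leq r} $$
is a power series with nonnegative coefficients.
\end{theorem}

Among the numerical consequences, Hadamard products of symmetric powers of totally positive $2\times2$ matrices are totally positive. So are all Hadamard powers of the Delannoy array.

\smallskip

Let us describe the method. An $r\times r$ matrix $A$ gives a function $\widehat{A}(w)=\prod_i A_{i,w(i)}$ on the symmetric group, and the Hadamard product becomes the product of functions. We regard $\widehat A$ as a localized equivariant cohomology class on the flag variety, \emph{with the equivariant parameters specialized to the column indices of $A$}. Summing $\widehat A$ against the equivariant multiplicities of the Schubert varieties gives $r!$ quantities $\Phi_u(\widehat A)$, the first of which is $\det A$. By Graham's positivity theorem \cite{Graham}, the nonnegativity of all the $\Phi_u$ is preserved by products. It is thus enough to treat one factor at a time.

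For a single factor we view the row indices as the positions of $r$ particles, as in the work of Karlin--McGregor \cite{KM}. When two particles meet, the determinant vanishes, whereas $\Phi_u$ in general does not. The main point is that $\Phi_u$ then equals a positive combination of values of $\Phi_{us_i}$ at two neighbouring configurations (Proposition~\ref{wallrelation}). This relation is analogous to the boundary conditions for systems with delta potential \cite{Gutkin}, and it makes an induction possible.

\smallskip

Sections~\ref{remindJT} and~\ref{remindSchubert} collect the facts we need on immanants and on equivariant Schubert calculus. In Section~\ref{sectioncone} we introduce the cone $\Ct$ and establish its general properties. Section~\ref{sectionladder} contains the induction. The two main theorems are proved in Section~\ref{sectionproofs} and applied to classical matrices in Section~\ref{sectionappli}. In Section~\ref{finalsection} we explain what is missing for a proof of Sokal's conjecture.

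\section{Jacobi--Trudi matrices and their immanants}\label{remindJT}

We begin by fixing notation. Throughout, $W$ is the symmetric group on $\{1,\ldots,r\}$. Its simple transpositions are $s_1,\ldots,s_{r-1}$, its length function is $l$, its Bruhat order is $\leq$, and its longest element is $w_0$. Permutations are composed as functions.

\subsection{Kazhdan--Lusztig immanants}

For an $r\times r$ matrix $A$ over a commutative ring, we set $\widehat A(w):=\prod_{i}A_{i,w(i)}$. Clearly
\begin{equation}\label{hatproduct}
 \widehat{A*B}=\widehat A\,\widehat B .
\end{equation}
For $u\in W$ and a function $f$ on $W$, let
$$ \Imm_u(f):=\sum_{w\geq u}\sgn(uw)\,P_{w_0w,w_0u}(1)\,f(w), $$
where the $P_{x,y}$ are the Kazhdan--Lusztig polynomials. The \emph{Kazhdan--Lusztig immanants} of $A$, introduced by Rhoades--Skandera \cite{RS}, are the elements $\Imm_u(\widehat A)$. One has $\Imm_{\id}(\widehat A)=\det A$. The $321$-avoiding permutations $u$ give the Temperley--Lieb immanants (\cite[Proposition 5]{RS}).

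Let $A^\dagger$ be the reflection of $A$ in its antidiagonal, so that $A^\dagger_{i,j}=A_{r+1-j,r+1-i}$. Then $\widehat{A^\dagger}(w)=\widehat A(w_0w^{-1}w_0)$. Since $P_{x,y}=P_{x^{-1},y^{-1}}$, it follows that
\begin{equation}\label{antitranspose}
 \Imm_u(\widehat A)=\Imm_{w_0u^{-1}w_0}(\widehat{A^\dagger}) .
\end{equation}

\subsection{Coefficients of products of elementary symmetric functions}

We use the convention $e_n=0$ for $n<0$. Expanding $\prod_{i,j}(1+z_ix_j)$ in two ways gives
\begin{equation}\label{cauchy}
 [x_1^{d_1}x_2^{d_2}\cdots]\ \prod_{i=1}^r e_{n_i}(\bx)=[z_1^{n_1}\cdots z_r^{n_r}]\ \prod_{j}e_{d_j}(z_1,\ldots,z_r)
\end{equation}
for all $(n_1,\ldots,n_r)\in\ZZ^r$.

\section{Equivariant Schubert calculus}\label{remindSchubert}

This section contains reminders only. Section~\ref{remindmult} is needed solely for the immanants other than the determinant.

\subsection{Schubert classes}

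Let $G=GL_r(\mathbb{C})$. Let $T$ be its diagonal torus, with coordinate characters $t_1,\ldots,t_r$. We set $\alpha_i:=t_{i+1}-t_i$, so the positive roots are the $t_j-t_i$ with $i<j$. Their product is denoted by $\Delta$. The group $W$ acts by $w(t_j)=t_{w(j)}$.

Let $\mathbf B\supset T$ be the Borel subgroup such that the weights of the nilradical $\mathfrak n$ of its Lie algebra are the positive roots, and let $\mathbf B_-$ be the opposite Borel subgroup. The $T$-fixed points of $X:=G/\mathbf B$ are identified with $W$. We write $X_w^\circ:=\mathbf Bw\mathbf B/\mathbf B$, $X_w:=\overline{X_w^\circ}$ and $X^w:=\overline{\mathbf B_-w\mathbf B/\mathbf B}$.

Let $\xi^u(w)$ be the restriction of the equivariant class $[X^u]$ to the point $w$. The functions $\xi^u$ go back to Kostant--Kumar \cite{KK}.

\begin{thm}[Andersen--Jantzen--Soergel \cite{AJS}, Billey \cite{Billey}]\label{thmBilley}
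Let $(i_1,\ldots,i_n)$ be a reduced expression of $w$, and set $\beta_j:=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. Then
$$\xi^u(w)=\sum \beta_{j_1}\cdots\beta_{j_{l(u)}},$$
where the sum runs over the $j_1<\cdots<j_{l(u)}$ such that $s_{i_{j_1}}\cdots s_{i_{j_{l(u)}}}=u$.
\end{thm}

In particular $\xi^u(w)=0$ unless $u\leq w$, $\xi^{\id}=1$, and $\xi^{w_0}(w_0)=\Delta$. For a function $f$ on $W$, we set
$$ f^{s_i}(w):=f(ws_i),\qquad (\partial_if)(w):=\frac{f(ws_i)-f(w)}{t_{w(i+1)}-t_{w(i)}} . $$
Appending the letter $i$ to a reduced expression in Theorem~\ref{thmBilley} gives
\begin{equation}\label{divdiff}
 \partial_i\xi^u=\begin{cases}\xi^{us_i}&\text{if }us_i<u,\\ 0&\text{if }us_i>u.\end{cases}
\end{equation}

\begin{thm}[Graham \cite{Graham}]\label{thmGraham}
One has $\xi^u\xi^v=\sum_w c_{u,v}^w\,\xi^w$, where every $c_{u,v}^w$ is a polynomial in $\alpha_1,\ldots,\alpha_{r-1}$ with nonnegative coefficients.
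\end{thm}

\subsection{Equivariant multiplicities and characteristic cycles}\label{remindmult}

Let $M$ be a smooth $T$-variety with finitely many fixed points, and let $Z$ be a $T$-stable algebraic cycle on $M$. The \emph{equivariant multiplicity} of $Z$ at a fixed point $p$ is
$$ \epsilon_p(Z):=\frac{[Z]|_p}{\text{product of the weights of }T_pM}, $$
see \cite{Joseph,Rossmann,Brion}. We use the following three facts.
\begin{itemize}
\item[(E1)] Let $Z\subset M$ be a closed $T$-stable subvariety, and let $\varphi:Z\to V$ be a proper equivariant map to a $T$-module with no zero weight. Then $\sum_p\epsilon_p(Z)=\epsilon_0(\varphi_*[Z])$ (\cite[Section 4]{Brion}).
\item[(E2)] The equivariant class of a closed $T$-stable subvariety of a $T$-module $V$ is a nonnegative integer combination of products of weights of $V$ (\cite{Joseph}, \cite[Chapter 8]{MS}).
\item[(E3)] Let $\Lambda_z\subset T^*X$ be the conormal variety of $X_z$, and let $\Eu_{X_z}$ be the local Euler obstruction of $X_z$. By \cite{Rossmann},
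$$ \epsilon_w(\Lambda_z)=\frac{(-1)^{l(z)}\Eu_{X_z}(w)}{\sgn(w)\Delta}. $$
The denominator is the product of the weights of $T^*_wX$.
\end{itemize}

The characteristic cycle of the intersection cohomology sheaf of $X_x$ has the form $\sum_z n_{x,z}[\Lambda_z]$, and $n_{x,z}\geq0$ because this sheaf is perverse. The Euler characteristic of its stalk at $w$ is $(-1)^{l(x)}P_{w,x}(1)$ by \cite{KL}. It is also equal to $\sum_z n_{x,z}(-1)^{l(z)}\Eu_{X_z}(w)$ by Kashiwara's index formula \cite{Kashiwara}. Hence (E3) yields
\begin{equation}\label{CC}
 \sgn(xw)\,P_{w,x}(1)=\Delta\sum_z n_{x,z}\,\epsilon_w(\Lambda_z),\qquad n_{x,z}\geq 0 .
\end{equation}

\section{Definition and properties of the cone $\Ct$}\label{sectioncone}

From now on we specialize $\bt=(t_1,\ldots,t_r)$ to a strictly increasing sequence of real numbers. All positive roots, and hence $\Delta$, become positive numbers.

\subsection{The functionals $\Phi_u$}

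For two functions $f,g$ on $W$, we set $\langle f,g\rangle:=\sum_w\sgn(w)f(w)g(w)$.

\begin{defn}
For $u\in W$, let $\Phi_u(f):=\sgn(u)\langle\xi^u,f\rangle$. We define
$$ \Ct:=\{f:W\to\RR\ \mid\ \Phi_u(f)\geq 0\text{ for all }u\in W\}. $$
\end{defn}

Up to a factor $\pm\Delta$, the number $\Phi_u(f)$ is $\sum_w\epsilon_w(X^u)f(w)$. Note that $\Phi_{\id}(\widehat A)=\det A$.

The substitution $w\mapsto ws_i$ changes the signs of both $\sgn(w)$ and $t_{w(i+1)}-t_{w(i)}$. Therefore $\langle\partial_if,g\rangle=\langle f,\partial_ig\rangle$, and~\eqref{divdiff} gives
\begin{equation}\label{adjoint}
 \Phi_u(\partial_if)=\begin{cases}-\Phi_{us_i}(f)&\text{if }us_i<u,\\ 0&\text{if }us_i>u.\end{cases}
\end{equation}

\begin{lemma}\label{walllemma}
Let $1\leq i<r$, and let $\theta_{i+1}$ be the function $w\mapsto t_{w(i+1)}$.
\begin{enumerate}
\item If $us_i>u$, then $\Phi_u(f^{s_i})=-\Phi_u(f)$ for every $f$. In particular $\Phi_u(f)=0$ if $f^{s_i}=f$.
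\item If $us_i<u$ and $f^{s_i}=f$, then $\Phi_u(f)=\Phi_{us_i}(\theta_{i+1}f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $us_i>u$, then $\xi^u(ws_i)=\xi^u(w)$ by~\eqref{divdiff}, which proves (1). If $f^{s_i}=f$, then $\partial_i(\theta_{i+1}f)=-f$. So (2) follows from~\eqref{adjoint}.
\end{proof}

\subsection{Stability under multiplication}

Let $\bt'$ be the increasing sequence given by $t'_j:=-t_{r+1-j}$. It gives the same value of $\Delta$ as $\bt$. For $v,w\in W$ we set
$$ \eta_v(w):=\xi^{w_0v}(w_0w)\big|_{\bt'} . $$
Since $t'_{w_0w(j)}=-t_{w(j)}$, Equation~\eqref{divdiff} shows that
\begin{equation}\label{divdiffeta}
 \partial_i\eta_v=-\eta_{vs_i}\quad\text{whenever } vs_i>v .
\end{equation}

\begin{lemma}\label{duality}
One has $\Phi_u(\eta_v)=\Delta$ if $u=v$, and $\Phi_u(\eta_v)=0$ otherwise. Consequently $\Ct$ is the set of nonnegative linear combinations of the $\eta_v$.
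\end{lemma}

\begin{proof}
We argue by induction on $l(v)$. The function $\eta_{\id}$ takes the value $\Delta$ at $\id$ and vanishes elsewhere, while $\xi^u(\id)=0$ for $u\neq\id$. This settles the case $v=\id$.

Assume that the claim holds for $v$, and let $vs_i>v$. If $us_i<u$, then~\eqref{divdiffeta} and~\eqref{adjoint} give $\Phi_u(\eta_{vs_i})=\Phi_{us_i}(\eta_v)$, which has the required value. If $us_i>u$, they give $\Phi_u(\eta_{vs_i})=0$, and in this case $u\neq vs_i$.

Thus the $r!$ functions $\eta_v$ form a basis, and $f=\Delta^{-1}\sum_v\Phi_v(f)\eta_v$ for every $f$.
\end{proof}

\begin{prop}\label{stability}
If $f,g\in\Ct$, then $fg\in\Ct$.
\end{prop}

\begin{proof}
Theorem~\ref{thmGraham}, evaluated at $\bt'$, gives $\eta_u\eta_v=\sum_w c_{w_0u,w_0v}^{w_0w}(\bt')\,\eta_w$. These coefficients are nonnegative because $\bt'$ is increasing. We conclude by Lemma~\ref{duality}.
\end{proof}

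\subsection{Positivity of immanants}

The determinant is nonnegative on $\Ct$ by definition. We now treat the other immanants.

\begin{prop}\label{immanants}
For every $f\in\Ct$ and every $u\in W$, one has $\Imm_u(f)\geq0$.
\end{prop}

\begin{proof}
By Lemma~\ref{duality} we may take $f=\eta_v$. Set $x:=w_0u$ and $y:=w_0v$. Then $\Imm_u(\eta_v)$ is the value at $\bt'$ of
$$ \sum_w\sgn(xw)P_{w,x}(1)\,\xi^y(w)=\sum_z n_{x,z}\,J_{y,z},\qquad J_{y,z}:=\Delta\sum_w\xi^y(w)\,\epsilon_w(\Lambda_z), $$
where we used~\eqref{CC}. It suffices to prove that $J_{y,z}$ is a nonnegative combination of products of positive roots.

Let $\pi:T^*X\to X$ be the projection, and let $N:=\dim X=\dim\Lambda_z$. As $\Lambda_z$ is $\mathbf B$-stable, its fibres over the points of a cell $X_w^\circ$ are all isomorphic. They therefore have dimension at most $N-l(w)$. On the other hand, $X_w^\circ\cap X^y$ is either empty or of dimension $l(w)-l(y)$. It follows that
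$$ \dim\big(\Lambda_z\cap\pi^{-1}(X^y)\big)\leq N-l(y). $$
So $\Lambda_z$ and $\pi^{-1}(X^y)$ meet properly in the smooth variety $T^*X$. Their intersection product is then an effective $T$-stable cycle $Z$, possibly zero, which is supported in $\Lambda_z$. It satisfies $\epsilon_w(Z)=\xi^y(w)\epsilon_w(\Lambda_z)$.

The moment map $\varphi:T^*X=G\times_{\mathbf B}\mathfrak n\to\mathfrak{gl}_r$ is proper. It sends $\Lambda_z$ into $\mathfrak n$, because $\Lambda_z$ is the closure of the conormal bundle of a $\mathbf B$-orbit. Applying (E1) to the components of $Z$ gives $J_{y,z}=\Delta\,\epsilon_0(\varphi_*Z)$. This is the equivariant class of the effective cycle $\varphi_*Z$ in $\mathfrak n$. The weights of $\mathfrak n$ are the positive roots, so (E2) completes the proof.
\end{proof}

\section{Evaluation of $\Phi_u$ on ladder kernels}\label{sectionladder}

We now construct elements of $\Ct$. The kernels of Theorem~\ref{intro2} are handled together, through two relations that they have in common.

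\subsection{Ladder kernels}

Let $I\subset\ZZ$ be an interval, and let $V$ be the real vector space with basis $(v_m)_{m\in I}$. Consider operators
$$ \Theta v_m=m\,v_m,\qquad Ev_m=\rho_m v_{m+1},\qquad Fv_m=\sigma_m v_{m-1}\qquad(\rho_m,\sigma_m\geq0). $$
Here $\rho_m=0$ if $m+1\notin I$, and $\sigma_m=0$ if $m-1\notin I$. In the formulas below, any term with an index outside $I$ has coefficient zero and is omitted.

\begin{defn}
These data form a \emph{ladder of parameter $c\in\RR$} if $FE-EF=h-2c\,\Theta$ for some $h\in\RR$. The \emph{kernel} $K(m,t)\in\RR[[a,b]]$ of the ladder is defined by
$$ e^{aE}e^{bF}v_m=\sum_{t\in I}K(m,t)\,v_t . $$
\end{defn}

\begin{example}\label{exladders}
We take $v_m=z^m$ in each case.
\begin{enumerate}
\item Let $I=\ZZ$, $E=z$ and $F=z^{-1}$. Then $h=c=0$, and the kernel is $B$.
\item Let $I=\NN$, $E=z$ and $F=\frac{d}{dz}$. Then $h=1$, $c=0$, and the kernel is $R$.
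\item Let $I=\{0,\ldots,n\}$, $E=nz-z^2\frac{d}{dz}$ and $F=\frac d{dz}$. Then $h=n$ and $c=1$. Since $e^{aE}z^j=z^j(1+az)^{n-j}$, the kernel is $S_n$.
\item Let $I=\NN$, $E=z+z^2\frac d{dz}$ and $F=\frac d{dz}$. Then $h=1$ and $c=-1$. Since $e^{aE}z^j=z^j(1-az)^{-j-1}$, the kernel is $[z^t]\,(b+(1-ab)z)^m(1-az)^{-m-1}$.
\end{enumerate}
\end{example}

\begin{lemma}\label{tworelations}
The kernel of a ladder satisfies
\begin{equation}\label{evolution}
 \frac{\partial K}{\partial b}(m,t)=\sigma_mK(m-1,t),\qquad \frac{\partial K}{\partial a}(m,t)\Big|_{b=0}=\rho_mK(m+1,t)\Big|_{b=0},
\end{equation}
as well as
\begin{equation}\label{threeterm}
 t\,K(m,t)=a\rho_m\,K(m+1,t)+\kappa_m K(m,t)-b(1+cab)\sigma_m\,K(m-1,t),
\end{equation}
where $\kappa_m:=m-ab(h-2cm)$.
\end{lemma}

\begin{proof}
The relations~\eqref{evolution} follow at once from the definition. Set $H:=h-2c\,\Theta$. One has $[\Theta,E]=E$, $[F,\Theta]=F$, $[F,E]=H$ and $[F,H]=-2cF$. Hence
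$$ e^{-aE}\Theta e^{aE}=\Theta+aE,\qquad e^{-bF}\Theta e^{bF}=\Theta-bF,\qquad e^{-bF}Ee^{bF}=E-bH-cb^2F . $$
Combining these gives
$$ \Theta\, e^{aE}e^{bF}=e^{aE}e^{bF}\big(aE+\Theta-abH-b(1+cab)F\big). $$
Applying both sides to $v_m$ yields~\eqref{threeterm}.
\end{proof}

\subsection{Collisions}

Fix a ladder and a sequence $t_1<\cdots<t_r$ in $I$. For $\bm=(m_1,\ldots,m_r)\in I^r$, we define a function on $W$ with values in $\RR[[a,b]]$ by
$$ K_{\bm}(w):=\prod_{i=1}^rK(m_i,t_{w(i)}) . $$
The function $(K_\bm)^{s_i}$ is obtained by exchanging $m_i$ and $m_{i+1}$. We let $\one_1,\ldots,\one_r$ be the standard basis of $\ZZ^r$.

\begin{prop}\label{wallrelation}
Assume that $m_i=m_{i+1}=m$. If $us_i>u$, then $\Phi_u(K_\bm)=0$. If $us_i<u$, then
$$ \Phi_u(K_\bm)=a\rho_m\,\Phi_{us_i}(K_{\bm+\one_{i+1}})+b(1+cab)\sigma_m\,\Phi_{us_i}(K_{\bm-\one_i}) . $$
\end{prop}

\begin{proof}
We have $(K_\bm)^{s_i}=K_\bm$, so the first claim is Lemma~\ref{walllemma}(1).

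Let $us_i<u$. By Lemma~\ref{walllemma}(2), $\Phi_u(K_\bm)=\Phi_{us_i}(\theta_{i+1}K_\bm)$. Applying~\eqref{threeterm} to the factor of index $i+1$ gives
$$ \theta_{i+1}K_\bm=a\rho_mK_{\bm+\one_{i+1}}+\kappa_mK_\bm-b(1+cab)\sigma_mK_{\bm-\one_{i+1}} . $$
We now use Lemma~\ref{walllemma}(1) for the element $us_i$. It shows that $\Phi_{us_i}(K_\bm)=0$. Since $K_{\bm-\one_{i+1}}=(K_{\bm-\one_i})^{s_i}$, it also shows that $\Phi_{us_i}(K_{\bm-\one_{i+1}})=-\Phi_{us_i}(K_{\bm-\one_i})$.
\end{proof}

Separating two particles may create a new collision. We therefore need a set of configurations that is stable under this process.

\begin{defn}
A sequence $\bm\in\ZZ^r$ is \emph{admissible} if $m_j-m_i\geq j-i-1$ for all $i<j$.
\end{defn}

Up to a shift by the Weyl vector, this is the condition on weights that appears in Broer's work \cite{Broer}. Admissible sequences are weakly increasing, and strictly increasing sequences are admissible.

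\begin{lemma}\label{admissible}
\begin{enumerate}
\item If $\bm$ is strictly increasing, then $\bm\pm\one_j$ is admissible for every $j$.
\item If $\bm$ is admissible and $m_i=m_{i+1}$, then $\bm+\one_{i+1}$ and $\bm-\one_i$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\nu_j:=m_j-j$. Admissibility means that $\nu_k\geq\nu_j-1$ for all $j<k$. In (1) the sequence $\nu$ is weakly increasing, and the claim is clear.

In (2) we have $\nu_{i+1}=\nu_i-1$. Adding $\one_{i+1}$ replaces $\nu_{i+1}$ by $\nu_i$. The only inequalities that become stronger now read $\nu_k\geq\nu_i-1$ for $k>i+1$, and they hold by assumption. Subtracting $\one_i$ replaces $\nu_i$ by $\nu_{i+1}$. The only inequalities that become stronger now read $\nu_{i+1}\geq\nu_j-1$ for $j<i$, and they hold as well.
\end{proof}

\subsection{Positivity}

\begin{thm}\label{ladderpositive}
Let $\bm\in I^r$ be admissible, and let $p,q\geq0$. Assume that $c\geq0$ or $q=0$. Then the function $[a^pb^q]K_\bm$ belongs to $\Ct$.
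\end{thm}

\begin{proof}
We use induction on $p+q$, for all admissible $\bm$ at once. No step increases $q$, so the assumption is preserved.

\textbf{Case 1:} $m_i=m_{i+1}$ for some $i$. Let $u\in W$. By Proposition~\ref{wallrelation} and Lemma~\ref{admissible}(2), $\Phi_u(K_\bm)$ is either zero or a combination of series $\Phi_{us_i}(K_{\bm'})$ with $\bm'$ admissible. The multipliers in this combination are $a\rho_{m_i}$ and $b(1+cab)\sigma_{m_i}$, and neither has a constant term. Both have nonnegative coefficients if $c\geq0$, and the second one does not contribute if $q=0$. The induction hypothesis thus gives $[a^pb^q]\Phi_u(K_\bm)\geq0$. For $p=q=0$ this coefficient is zero.

\textbf{Case 2:} $\bm$ is strictly increasing and $p=q=0$. At $a=b=0$ the kernel is the identity matrix. Since $\bm$ and $\bt$ are both increasing, the constant term of $K_\bm$ is $\Delta^{-1}\eta_{\id}$ if $\bm=\bt$, and zero otherwise.

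\textbf{Case 3:} $\bm$ is strictly increasing and $p+q>0$. By~\eqref{evolution} and the Leibniz rule,
\begin{align*}
 q\,[a^pb^q]K_\bm&=\sum_{j}\sigma_{m_j}\,[a^pb^{q-1}]K_{\bm-\one_j}&&\text{if }q>0,\\
 p\,[a^pb^0]K_\bm&=\sum_j\rho_{m_j}\,[a^{p-1}b^0]K_{\bm+\one_j}&&\text{if }q=0 .
\end{align*}
The right hand sides lie in $\Ct$ by Lemma~\ref{admissible}(1) and the induction hypothesis.
\end{proof}

For negative $c$ we have a numerical version. Note that $K(m,t)$ is a polynomial in $a,b$ when $I$ is bounded below.

\begin{prop}\label{laddernumeric}
Assume that $I$ is bounded below. Let $a_0,b_0\geq0$ satisfy $1+ca_0b_0\geq0$. Then for every admissible $\bm\in I^r$, the value of $K_\bm$ at $(a_0,b_0)$ belongs to $\Ct$.
\end{prop}

\begin{proof}
Set $\psi_{u,\bm}(b):=\Phi_u(K_\bm)|_{a=a_0}$. We prove that $\psi_{u,\bm}\geq0$ on $[0,b_0]$ by induction on $l(u)$.

On this interval $1+ca_0b\geq0$. So if $\bm$ is not strictly increasing, the claim follows from Proposition~\ref{wallrelation}, Lemma~\ref{admissible}(2) and the induction hypothesis.

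For strictly increasing $\bm$ we use a second induction, on $m_1+\cdots+m_r$. We have $\psi_{u,\bm}(0)\geq0$ by the case $q=0$ of Theorem~\ref{ladderpositive}. Moreover $\psi_{u,\bm}'=\sum_j\sigma_{m_j}\psi_{u,\bm-\one_j}$ by~\eqref{evolution}. Each $\bm-\one_j$ is admissible, and either it is not strictly increasing or it falls under the second induction hypothesis. Hence $\psi'_{u,\bm}\geq0$ on $[0,b_0]$.
\end{proof}

\section{Proofs of the main results}\label{sectionproofs}

Both main results follow by combining Theorem~\ref{ladderpositive} with Section~\ref{sectioncone}. For the first one we need to relate Jacobi--Trudi matrices to the kernel $B$.

\begin{prop}\label{JTpositive}
Let $r\geq2$ and $\delta\geq1$. Let $\bt,\bm\in\ZZ^r$ satisfy $t_1<\cdots<t_r$ and $m_{i+1}-m_i\geq\delta$ for all $i$. Set $A:=(e_{t_j-m_i}(\bx))_{i,j}$. If $\mathfrak m$ is a monomial with at most $\delta$ intermediate exponents, then $[\mathfrak m]\widehat A\in\Ct$.
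\end{prop}

\begin{proof}
If some exponent of $\mathfrak m$ exceeds $r$, then $[\mathfrak m]\widehat A=0$. Otherwise let $p$, $q$ and $n$ be the numbers of exponents equal to $1$, $r-1$ and $r$ respectively; when $r=2$ we take $q=0$. Let $d_1,\ldots,d_s$ be the intermediate exponents, so that $s\leq\delta$.

In the variables $z_1,\ldots,z_r$ we have $e_{r-1}=e_r\sum_iz_i^{-1}$. By~\eqref{cauchy}, the number $[\mathfrak m]\widehat A(w)$ is therefore the coefficient of $\prod_iz_i^{t_{w(i)}}$ in
$$ \Big(\sum_iz_i\Big)^p\Big(\sum_iz_i^{-1}\Big)^q\cdot Q,\qquad Q:=z^{\bm}\,e_r^{\,n+q}\,e_{d_1}\cdots e_{d_s} . $$
Write $Q=\sum_{\bm'}Q_{\bm'}z^{\bm'}$, where $Q_{\bm'}\geq0$. For the kernel $B$, the series $B_{\bm'}(w)$ is the coefficient of $\prod_iz_i^{t_{w(i)}}$ in $z^{\bm'}\exp(a\sum_i z_i+b\sum_i z_i^{-1})$. Hence
$$ [\mathfrak m]\widehat A=p!\,q!\sum_{\bm'}Q_{\bm'}\,[a^pb^q]B_{\bm'} . $$
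If $Q_{\bm'}\neq0$, then $\bm'-\bm$ is the sum of a constant vector and of $s$ vectors with entries in $\{0,1\}$. So for $i<j$,
$$ m'_j-m'_i\geq\delta(j-i)-s\geq\delta(j-i-1)\geq j-i-1 . $$
Thus $\bm'$ is admissible. Theorem~\ref{ladderpositive} applies by Example~\ref{exladders}(1).
\end{proof}

\begin{thm}\label{mainthm1}
Let $r\geq2$. For $1\leq p\leq k$, let $\lambda^{(p)},\mu^{(p)}$ be partitions with at most $r$ parts, and let $\mathfrak m_p$ be a monomial in $\bx^{(p)}$. Assume one of the following conditions.
\begin{enumerate}
\item All the $\mu^{(p)}$ are equal, and each $\mathfrak m_p$ has at most $\delta(\lambda^{(p)})$ intermediate exponents.
\item All the $\lambda^{(p)}$ are equal, and each $\mathfrak m_p$ has at most $\delta(\mu^{(p)})$ intermediate exponents.
\end{enumerate}
Then $\mathfrak m_1\cdots\mathfrak m_k$ has a nonnegative coefficient in every Kazhdan--Lusztig immanant of
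$$ \JT_{\lambda^{(1)}/\mu^{(1)}}(\bx^{(1)})*\cdots*\JT_{\lambda^{(k)}/\mu^{(k)}}(\bx^{(k)}) . $$
\end{thm}

\begin{proof}
Let $A_p$ denote the $p$th factor. Assume (1), with common inner partition $\mu$. Set $t_j:=j-\mu_j$ and $m_i^{(p)}:=i-\lambda_i^{(p)}$. Then $\bt$ is strictly increasing and does not depend on $p$. The $(i,j)$ entry of $A_p$ is $e_{t_j-m_i^{(p)}}(\bx^{(p)})$, and $m^{(p)}_{i+1}-m^{(p)}_i\geq\delta(\lambda^{(p)})$.

By Proposition~\ref{JTpositive}, each function $f_p:=[\mathfrak m_p]\widehat{A_p}$ lies in $\Ct$. So does $f_1\cdots f_k$, by Proposition~\ref{stability}. In view of~\eqref{hatproduct}, the coefficients under consideration are the numbers $\Imm_u(f_1\cdots f_k)$. They are nonnegative by Proposition~\ref{immanants}.

Now assume (2), with common outer partition $\lambda$. The $(i,j)$ entry of $A_p^\dagger$ is $e_{t_j-m_i^{(p)}}(\bx^{(p)})$, where $t_j:=j+\lambda_{r+1-j}$ and $m_i^{(p)}:=i+\mu^{(p)}_{r+1-i}$. The preceding argument applies to the matrices $A_p^\dagger$, and we conclude by~\eqref{antitranspose}.
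\end{proof}

\begin{thm}\label{mainthm2}
Let $K^{(1)},\ldots,K^{(k)}$ be the kernels of ladders with nonnegative parameters and index sets $I^{(1)},\ldots,I^{(k)}$, each with its own indeterminates $a_p,b_p$. Let $t_1<\cdots<t_r$ belong to all the $I^{(p)}$. For each $p$, let $\bm^{(p)}$ be an admissible sequence in $I^{(p)}$. Then every Kazhdan--Lusztig immanant of
$$ A:=\Big(\prod_{p}K^{(p)}\big(m_i^{(p)},t_j\big)\Big)_{1\leq i,j\leq r} $$
has nonnegative coefficients.
\end{thm}

\begin{proof}
We have $\widehat A=\prod_pK^{(p)}_{\bm^{(p)}}$. The coefficient of any monomial in $\widehat A$ is a product of $k$ functions, each of which lies in $\Ct$ by Theorem~\ref{ladderpositive}. Propositions~\ref{stability} and~\ref{immanants} give the result.
\end{proof}

Theorem~\ref{intro2} is the case of the ladders (1), (2) and (3) of Example~\ref{exladders}.

\section{Application to some classical matrices}\label{sectionappli}

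We record three numerical consequences. The $n$th symmetric power of a $2\times2$ matrix $M$ is the matrix $S^n(M)$ with entries
$$ S^n(M)_{m,t}:=[z^t]\,(M_{11}+M_{12}z)^{n-m}(M_{21}+M_{22}z)^m\qquad(0\leq m,t\leq n). $$
The Delannoy numbers are $D(m,t):=[z^t]\,(1+z)^m(1-z)^{-m-1}$. We write $I_\nu$ for the modified Bessel function of the first kind.

\begin{corollary}
Let $k\geq1$.
\begin{enumerate}
\item If $M_1,\ldots,M_k$ are totally positive $2\times 2$ matrices, then $S^n(M_1)*\cdots*S^n(M_k)$ is totally positive.
\item The matrix $(D(m,t)^k)_{m,t\geq0}$ is totally positive.
\item Let $y_1,\ldots,y_k\geq0$, and let $\bt,\bm^{(1)},\ldots,\bm^{(k)}\in\ZZ^r$ be strictly increasing. Then
$$ \det\Big(\prod_{p=1}^kI_{t_j-m_i^{(p)}}(y_p)\Big)_{1\leq i,j\leq r}\geq0 . $$
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Adding a small multiple of the identity and using continuity, we may assume that each $M=M_p$ satisfies $M_{11}>0$ and $\det M>0$. Then
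$$ M=\begin{pmatrix}M_{11}&0\\0&\det M/M_{11}\end{pmatrix}\begin{pmatrix}1&a\\ b&1+ab\end{pmatrix},\qquad a=\frac{M_{12}}{M_{11}},\quad b=\frac{M_{11}M_{21}}{\det M}. $$
So $S^n(M)$ is obtained from a nonnegative specialization of $S_n$ by multiplying the rows by positive numbers. Theorem~\ref{mainthm2} then applies to each minor.

(2) At $(a_0,b_0)=(1,1/2)$, the kernel of Example~\ref{exladders}(4) equals $2^{-m}D(m,t)$, and $1+ca_0b_0=1/2$. The claim follows from Propositions~\ref{laddernumeric} and~\ref{stability}.

(3) The series $B(m,t)$ converges everywhere, and its value at $a=b=y/2$ is $I_{t-m}(y)$. We conclude by Theorem~\ref{mainthm2}.
\end{proof}

\section{Perspectives towards Sokal's conjecture}\label{finalsection}

We end with an example of the functionals $\Phi_u$ and a description of the limits of our argument.

\subsection{An example of order $3$}

Let $r=3$. Then $\xi^{s_1}(w)=t_{w(1)}-t_1$. Writing $A_{J|J'}$ for the minor with rows $J$ and columns $J'$, we get
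$$ \Phi_{s_1}(\widehat A)=\alpha_1\,A_{1,2}\,A_{23|13}-(\alpha_1+\alpha_2)\,A_{1,3}\,A_{23|12} . $$
For $A=\JT_{(2,2,2)}(\bx)$ and $\bt=(1,2,3)$, this equals
$$ e_3\,s_{21}-2\,e_4\,s_2=s_{321}+s_{2211}-s_{3111}-s_{21111}, $$
where $s_\nu$ now denotes a Schur function. This symmetric function is monomial positive by Proposition~\ref{JTpositive}, although it is not Schur positive.

By contrast, consider the totally positive matrix
$$ A=\begin{pmatrix}1&1&1\\1&1&1\\0&1&1\end{pmatrix}. $$
Here $\Phi_{s_1}(\widehat A)=-\alpha_2$, so $\widehat A$ lies in none of the cones $\Ct$. This is consistent with the fact that the Hadamard product of $A$ and its transpose has determinant $-1$.

\subsection{The remaining monomials}

A positive answer to the following question would remove the restriction on monomials from Theorem~\ref{mainthm1}, with the same proof. In particular it would imply Sokal's conjecture.

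\begin{Question}
Let $\bt,\bm\in\ZZ^r$ be strictly increasing, and let $A=(e_{t_j-m_i}(\bx))_{i,j}$. Is $\Phi_u(\widehat A)$ monomial positive for every $u\in W$?
\end{Question}

We do not know the answer. The induction of Section~\ref{sectionladder} cannot provide it, because the corresponding statement is false for admissible $\bm$. Indeed, take $r=4$, $\bt=(1,2,3,4)$, $\bm=(0,1,1,2)$ and $u=s_1s_3s_2$. By Theorem~\ref{thmBilley}, $\xi^u(w)$ equals $3$ if $\{w(1),w(2)\}=\{2,4\}$, equals $12$ if $\{w(1),w(2)\}=\{3,4\}$, and vanishes otherwise. Hence
$$ \Phi_u(\widehat A)=3\,e_1(e_2e_3-e_1e_4)-12\,(e_3^2-e_2e_4), $$
in which $x_1^2x_2^2x_3^2$ has coefficient $-3$.

\begin{thebibliography}{99}

\bibitem{ASW} M.~Aissen, I.~J. Schoenberg, and A.~M. Whitney. On the generating functions of totally positive sequences I. \emph{J. Analyse Math.}, 2:93--103, 1952.

\bibitem{AJS} H.~H. Andersen, J.~C. Jantzen, and W.~Soergel. Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$. \emph{Ast\'erisque}, 220, 1994.

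\bibitem{AKOS} R.~Angarone, J.~S. Kim, J.~Oh, and D.~Soskin. Hadamard products of dual Jacobi--Trudi matrices. arXiv:2511.08969.

\bibitem{Billey} S.~Billey. Kostant polynomials and the cohomology ring for $G/B$. \emph{Duke Math. J.}, 96(1):205--224, 1999.

\bibitem{Brion} M.~Brion. Equivariant Chow groups for torus actions. \emph{Transform. Groups}, 2(3):225--267, 1997.

\bibitem{Broer} B.~Broer. Line bundles on the cotangent bundle of the flag variety. \emph{Invent. Math.}, 113:1--20, 1993.

\bibitem{FJ} S.~M. Fallat and C.~R. Johnson. \emph{Totally nonnegative matrices}. Princeton University Press, 2011.

\bibitem{GW} J.~Garloff and D.~G. Wagner. Hadamard products of stable polynomials are stable. \emph{J. Math. Anal. Appl.}, 202:797--809, 1996.

\bibitem{Graham} W.~Graham. Positivity in equivariant Schubert calculus. \emph{Duke Math. J.}, 109(3):599--614, 2001.

\bibitem{Gutkin} E.~Gutkin. Integrable systems with delta-potential. \emph{Duke Math. J.}, 49(1):1--21, 1982.

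\bibitem{Joseph} A.~Joseph. On the variety of a highest weight module. \emph{J. Algebra}, 88:238--278, 1984.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9:1141--1164, 1959.

\bibitem{Kashiwara} M.~Kashiwara. Index theorem for a maximally overdetermined system of linear differential equations. \emph{Proc. Japan Acad.}, 49:803--804, 1973.

\bibitem{KL} D.~Kazhdan and G.~Lusztig. Schubert varieties and Poincar\'e duality. In \emph{Geometry of the Laplace operator}, Proc. Sympos. Pure Math. 36, pages 185--203. Amer. Math. Soc., 1980.

\bibitem{KK} B.~Kostant and S.~Kumar. The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$. \emph{Adv. Math.}, 62:187--237, 1986.

\bibitem{Malo} E.~Mal\'o. Note sur les \'equations alg\'ebriques dont toutes les racines sont r\'eelles. \emph{J. Math. Sp\'eciales (4)}, 4:7--10, 1895.

\bibitem{Markham} T.~L. Markham. A semigroup of totally nonnegative matrices. \emph{Linear Algebra Appl.}, 3:157--164, 1970.

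\bibitem{MS} E.~Miller and B.~Sturmfels. \emph{Combinatorial commutative algebra}. Graduate Texts in Mathematics 227. Springer, 2005.

\bibitem{RS} B.~Rhoades and M.~Skandera. Kazhdan--Lusztig immanants and products of matrix minors. \emph{J. Algebra}, 304(2):793--811, 2006.

\bibitem{Rossmann} W.~Rossmann. Equivariant multiplicities on complex varieties. \emph{Ast\'erisque}, 173--174:313--330, 1989.

\bibitem{Wagner} D.~G. Wagner. Total positivity of Hadamard products. \emph{J. Math. Anal. Appl.}, 163:459--483, 1992.

\end{thebibliography}

\end{document}
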